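# Classifying the generation of individual gravitational-wave events without a natal spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a merging black hole is the remnant of an earlier merger is usually decided within an assumed family of natal spin distributions, and the answer can change with that family. We show how to remove this assumption for dynamically formed binaries. For isotropic spins, the out-of-plane recoil at linear order in the spins has the same distribution as the effective spin $\chi_{\rm eff}$, up to a known factor. The probability that a cluster retains a remnant is then an explicit linear functional of the measurable $\chi_{\rm eff}$ distribution. This yields an event-by-event classifier that covers all generations and needs no training over natal spins. We also prove a ceiling on the odds of a hierarchical origin, valid for every mass-independent natal spin distribution, and a floor that uses only the variance of $\chi_{\rm eff}$. Both bounds can be attained, and both extend with explicit constants to the nonlinear recoil fit used in cluster codes. We illustrate the results on five observed events and derive a constraint on host escape speeds.

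## I. Introduction

A merger remnant can merge again if its host retains it against gravitational-wave (GW) recoil [1]. Natal spins therefore enter the classification of an event twice. They determine how easily two first-generation (1g) black holes (BHs) can produce the observed spins. Through the recoil, they also determine how many second-generation (2g) BHs are available.

Antonelli et al. [2] trained a random forest on `rapster` cluster simulations [3] and counted the posterior samples of each event that fell in each decision region. They reported a 1g+1g probability of at most 15% for GW190521 and at most 3% for GW191109. Their natal spins were uniform up to 0, 0.2 or 0.5. Across their models, the 1g+1g probability of GW190412 ranged from 0% to 52%.

Other analyses fit multigenerational populations [4–6] or compare single events with simulated ones [7, 8]. Recent work finds strong support for a hierarchical origin of GW241011 [9], and a high-spin population whose masses trace the remnants of the low-spin population [10]. These analyses adopt a parametric or simulated description of 1g spins. Payne et al. [11] use spin thresholds motivated by small natal spins.

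Retention fractions have been obtained numerically from fits to spin magnitudes and tilts [12, 13]. They have also been bounded, for the observed remnants, using one component of their recoil [14]. The $\chi_{\rm eff}$ distribution of hierarchical mergers is well understood [15]. To our knowledge, none of these works notes that the $\chi_{\rm eff}$ distribution of the *parents* fixes their recoil distribution.

In this paper we derive that relation and use it to replace a scan over natal spin models with statements that hold for all of them. As in Ref. [2], all probabilities are conditional on a dynamical origin. We improve the classification of generations, but not that of formation subchannels.

Section II relates recoils to effective spins. Section III presents the classifier and its guarantees. Section IV discusses observed events, and Sec. V summarizes the results and their limitations.

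## II. Populations and recoils

### A. The model

Let $\mu=(m_1,m_2)$, $q=m_2/m_1\le1$, $w_i=m_i/(m_1+m_2)$ and $\eta=w_1w_2$. Take the $z$ axis along the orbital angular momentum, and define

$$
\chi_{\rm eff}=w_1\chi_{1z}+w_2\chi_{2z},\qquad
\boldsymbol\Delta=w_2\boldsymbol\chi_2-w_1\boldsymbol\chi_1,\qquad
\mathbf S=w_1^2\boldsymbol\chi_1+w_2^2\boldsymbol\chi_2 .
$$

We make four assumptions.

**(i) Isotropy.** Given the masses, spin magnitudes, host and ancestry, the two spin directions are independent and isotropic. The inspiral preserves isotropy to good accuracy [16]. The magnitudes may have any joint distribution.

**(ii) Recoil.** We use the numerical-relativity fit [17] implemented in the `precession` code [18], on which Ref. [2] relies:

$$
\mathbf v=\big(v_m+h\Delta_z\cos\zeta,\;\; h\Delta_z\sin\zeta,\;\; k\,(\alpha\Delta_\perp+\gamma\Delta_z)\cos\Theta\big). \tag{1}
$$

Here $\Theta$ is an independent uniform phase, $k=K\eta^2$, $h=H\eta^2$, and

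$$
v_m=A\eta^2(w_1-w_2)(1+B\eta),\qquad
\alpha=\frac{\Pi(2S_z)}{V_{11}},\qquad
\gamma=\frac{2S_\perp(C_2+2C_3S_z)}{V_{11}},
$$

with $\Pi(y)=V_{11}+V_Ay+V_By^2+V_Cy^3$. The angle is $\zeta=145^\circ$, and $B=-0.93$. In km/s, the other constants are $A=12000$, $H=6900$, $V_{11}=3677.76$, $V_A=2481.21$, $V_B=1792.45$, $V_C=1506.52$, $C_2=1140$, $C_3=2481$ and $K=16V_{11}\simeq58844$.

We call Eq. (1) the *full law*. Its first-order expansion in the spins, $\alpha=1$ and $\gamma=0$, is the *linear law*.

**(iii) Hosts.** A remnant with recoil speed $v$ is retained with probability $G(v)$, the chance that the escape speed of its host is at least $v$. At given masses, the escape speed is independent of the parents' spins. If hosts differ between generations, $G$ is specified for each generation.

**(iv) Later mergers.** A retained remnant of a binary with masses $\mu'$ later merges in a binary of class $j$ and masses $\mu$ with probability density $T_j(\mu|\mu')$. This kernel does not depend on the parents' spins or recoil, so we neglect the few-percent spin dependence of the remnant mass. In an evolving population, $T_j$ also includes the ratio of the earlier parent merger rate to the present one.

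The functions $G$ and $T_j$ are the dynamical inputs. The quantity we need is the retention probability at fixed masses, $F=\mathbb E\,G(|\mathbf v|)$.

### B. Recoils from effective spins

Let $p(x)$ be the density of $\chi_{\rm eff}$ at fixed masses, apart from a possible atom at zero. Let $t$ be uniform on $[-1,1]$, and let angle brackets denote the average over $t$ and $\Theta$. Define

$$
v_\perp^2(r,t)=(hrt+v_m\cos\zeta)^2+v_m^2\sin^2\zeta,
$$

$$
f(r)=\Big\langle G\Big(\sqrt{v_\perp^2(r,t)+k^2r^2(1-t^2)\cos^2\Theta}\Big)\Big\rangle . \tag{2}
$$

**Result 1.** *Under the linear law, for any distribution of spin magnitudes, $v_z$ has the same distribution as $k\chi_{\rm eff}$. The retention probability is*

$$
F=f(0)\Pr(\chi_{\rm eff}=0)-\int_0^\infty 2r f(r)\,dp(r). \tag{3}
$$

*For Lipschitz $G$, this is the population average of $W(|\chi_{\rm eff}|)$, where $W(r)=d[rf(r)]/dr$. If no escape speed exceeds $V$, then*

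$$
F\le\Pr\big(|\chi_{\rm eff}|\le V/k\big), \tag{4}
$$

*and the constant $K$ in this inequality cannot be increased.*

*Proof.* By (i), reversing $\boldsymbol\chi_1$ leaves the joint distribution of the spins unchanged. Hence $\boldsymbol\Delta$ is distributed like $w_1\boldsymbol\chi_1+w_2\boldsymbol\chi_2$, whose $z$ component is $\chi_{\rm eff}$.

This distribution is invariant under rotations. We can therefore write $\boldsymbol\Delta=r\mathbf n$, with $\mathbf n$ uniform on the sphere and independent of $r=|\boldsymbol\Delta|$. Each Cartesian component of $\mathbf n$ is uniform on $[-1,1]$, so

$$
\chi_{\rm eff}\overset{d}{=}rt,\qquad
p(x)=\mathbb E\,\frac{\mathbb 1(r\ge|x|)}{2r}\quad(x\neq0). \tag{5}
$$

This is Khinchine's representation of a symmetric unimodal distribution [19]. It shows that $r$ has distribution $-2r\,dp(r)$ on $r>0$, and that $\Pr(r=0)=\Pr(\chi_{\rm eff}=0)$.

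The azimuth of $\boldsymbol\Delta$ is uniform and independent of $(\Delta_\perp,\Delta_z)$. Thus $(\Delta_\perp\cos\Theta,\Delta_z)$ is distributed like $(\Delta_x,\Delta_z)$, and

$$
v_z\overset d=k\Delta_x\overset d=k\chi_{\rm eff}.
$$

Retention requires $|v_z|\le V$, which proves Eq. (4). Conditioning Eq. (1) on $r$ gives $F=\mathbb Ef(r)$, which is Eq. (3). The form involving $W$ follows from $r^{-1}\int_0^rW\,dx=f(r)$.

For sharpness, take equal masses, $\chi_2=0$ and $\chi_1=2V/k\le1$, in hosts of escape speed $V$. Then $v_m=0$ and $|\mathbf v|\le kr=V$, so $F=1$. Replacing $K$ by $K'>K$ would make the right side of Eq. (4) equal to $K/K'<1$. ∎

A useful special case is a centered Gaussian $\chi_{\rm eff}$ distribution of width $\sigma\ll1$, with Rayleigh-distributed escape speeds, $G(v)=e^{-v^2/2V_0^2}$. By Eq. (5), one marginal determines an isotropic distribution. The components of $\boldsymbol\Delta$ are therefore independent Gaussians, and two Gaussian integrals give

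$$
F=\frac{V_0^2}{\sqrt{(V_0^2+k^2\sigma^2)(V_0^2+h^2\sigma^2)}}
\exp\left[-\frac{v_m^2\sin^2\zeta}{2V_0^2}-\frac{v_m^2\cos^2\zeta}{2(V_0^2+h^2\sigma^2)}\right]. \tag{6}
$$

For equal masses and $\sigma=0.1$, we find $F=0.10$ at $V_0=50$ km/s and $F=0.24$ at $V_0=100$ km/s.

We will also use an elementary case of Birnbaum's comparison of peakedness [20]. Write $z_i=\chi_{iz}$.

**Lemma.** *The probability $\Pr(|b_1z_1+b_2z_2|\le y)$ is nonincreasing in each coefficient $b_i\ge0$.*

*Proof.* Condition on both magnitudes and on $z_2$. Then $b_1z_1$ is uniform on an interval centered at zero. The probability that it falls in an interval of half-length $y$ centered at $-b_2z_2$ is nonincreasing in $|b_2z_2|$. Averaging proves the claim for $b_2$, and the case of $b_1$ is symmetric. ∎

The lemma shows that Eq. (4) is not peculiar to one fit. Reflection through the orbital plane reverses $v_z$ and the in-plane spins [21]. At first order in the spins, any recoil law therefore has the form

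$$
v_z=b_1\boldsymbol\chi_1\cdot\mathbf e_1+b_2\boldsymbol\chi_2\cdot\mathbf e_2,
$$

with $b_i\ge0$ and in-plane unit vectors $\mathbf e_i$ independent of the spins. Then $v_z\overset d=b_1z_1+b_2z_2$, and Eq. (4) holds with $k$ replaced by $\min_i(b_i/w_i)$.

### C. Nonlinear spin terms

Suppose both spin magnitudes are at most $s\le1$, so that $|\mathbf S|\le S_*=(w_1^2+w_2^2)s$. Define

$$
\alpha_\pm=\frac{\Pi(\pm2S_*)}{V_{11}},\qquad
\gamma_*=\frac{2S_*(C_2+2C_3S_*)}{V_{11}},
$$

$$
\beta_\pm(t)=\max\big\{0,\ \alpha_\pm\sqrt{1-t^2}\pm\gamma_*|t|\big\}.
$$

Let $f_\pm$ be given by Eq. (2), with $1-t^2$ replaced by $\beta_\mp^2(t)$.

**Result 2.** *Under the full law, $F$ lies between the values of Eq. (3) computed with $f_-$ and with $f_+$. These values coincide when $s=0$ is set in the coefficients. If no escape speed exceeds $V$, then*

$$
F\le\Pr\big(|\chi_{\rm eff}|\le cV/k\big),\qquad
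c=\min\left\{\frac KH,\ \frac{\sqrt{1+\lambda^2\gamma_*^2}}{\alpha_-}\right\}, \tag{7}
$$

*where $\lambda=K/(H\sin\zeta)\simeq14.9$. The second entry is omitted if $\alpha_-\le0$.*

*Proof.* The polynomial $\Pi$ is increasing, because $V_B^2<3V_AV_C$. It also satisfies $\Pi(y)+\Pi(-y)>0$. Hence $\alpha\ge\alpha_-$, $|\alpha|\le\alpha_+$ and $|\gamma|\le\gamma_*$. With $t=\Delta_z/r$, this gives

$$
r\beta_-(t)\le|\alpha\Delta_\perp+\gamma\Delta_z|\le r\beta_+(t). \tag{8}
$$

These bounds no longer involve $\mathbf S$. Since $G$ is nonincreasing, $\mathbb Ef_-(r)\le F\le\mathbb Ef_+(r)$.

For the first entry of $c$, retention requires $|h\Delta_z+v_m\cos\zeta|\le V$. This confines $\Delta_z$ to an interval of length $2V/h$. Given $r$, that event has probability at most $\min(1,V/hr)$. By Eq. (5), the average of this quantity is $\Pr(|\chi_{\rm eff}|\le V/h)$.

For the second entry, note that $v_\perp\ge h|\Delta_z|\sin\zeta$. Equation (1) and the Cauchy–Schwarz inequality give

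$$
k\alpha_-|\Delta_\perp\cos\Theta|\le|v_z|+\lambda\gamma_*v_\perp\le\sqrt{1+\lambda^2\gamma_*^2}\,|\mathbf v| .
$$

Since $\Delta_\perp\cos\Theta\overset d=\chi_{\rm eff}$, Eq. (7) follows. ∎

We have $c\to1$ as $s\to0$, and $c\le2.1$ for $s\le0.2$ and $q\ge1/2$. For all mass ratios and all spins up to extremality, $c\le8.53$. Below, $c=1$ when the linear law is used.

## III. The classifier and its guarantees

### A. Class probabilities

Counting posterior samples in decision regions does not in general return a class probability. The spin boundaries found in Ref. [2] lie near $\chi_i=0.5$. If the spins are unmeasured, these boundaries divide a uniform prior in the proportions $1/4:1/2:1/4$, although the class frequencies in the reference set are about $94:5:1$. The remedy is to weight the likelihood by the rate of each class, as in Refs. [4, 7]. Result 1 supplies the retention factor in those rates.

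We use three hierarchical classes: only the primary is a remnant, only the secondary is, or both are. In the last class we track the primary, so that each merger is counted once.

Let $L$ be the likelihood of an event, and let $Z=\int L\,dR$ be its integral against the intrinsic rate $R$ of all dynamical mergers. Let $Z_j(\mu)$ be the average of $L$ over the spins and extrinsic parameters of class $j$.

**Result 3.** *Let the parent mergers have rate density $\rho(\mu')$. Compute $F(\mu')$ from their $\chi_{\rm eff}$ distribution using Eq. (3). Under the linear law, the posterior probability of class $j$ is*

$$
P_j=\frac1Z\int d\mu\,Z_j(\mu)\int d\mu'\,\rho(\mu')F(\mu')T_j(\mu|\mu'), \tag{9}
$$

*and $P_{\rm 1g+1g}=1-\sum_jP_j$. Under the full law, replacing $f$ by $f_\mp$ gives lower and upper bounds on $P_j$.*

*Proof.* Parents merge at the rate $\rho$. By (iii), a fraction $F$ of their remnants is retained. By (iv), the inner integral is then the rate density of class $j$. Bayes' theorem gives Eq. (9). Detection is a function of the data, so its probability cancels in the posterior of a detected event. The integrand is nonnegative and linear in $F$, so the bounds of Result 2 carry over. ∎

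Restricting the parents to a given generation resolves the remnants by generation. Thus Eq. (9) also covers the third- and higher-generation BHs omitted in Ref. [2].

Natal spins remain in Eq. (9) only through the magnitudes entering $Z_j$. These are the remnant spin $a$, typically near $0.69$ [1], and the companion spin $\chi'$. No distribution is needed for either. The average $Z_j$ lies between the minimum and maximum of the orientation-averaged likelihood over the allowed range of $a$ and over $0\le\chi'\le1$.

If the remnant has mass fraction $w$ and $w'=1-w$, the $\chi_{\rm eff}$ density at given $a$ and $\chi'$ is

$$
p_j(x)=\frac{\Pr(|x-w'\chi't|\le wa)}{2wa}. \tag{10}
$$

For $|x|\le wa-w'\chi'$, this is the familiar plateau $1/(2wa)$ [15], which is independent of the companion spin.

### B. Bounds over all natal spin distributions

Equation (3) probes the $\chi_{\rm eff}$ distribution on the scale $V/k$, which is about $0.014$ for equal masses and $V=50$ km/s. This is finer than current single-event errors. We now derive bounds that do not require such resolution. They follow the robust-Bayes idea of optimizing over unimodal priors [22]. The new ingredient is that the same unknown distribution also controls the prior odds.

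In this subsection the likelihood $L(\mu,x)$ depends on the spins only through $x=\chi_{\rm eff}$. From now on, $\rho$ is the rate density of 1g+1g mergers. We consider a class $j$ whose tracked remnant has 1g+1g parents. The bounds can be summed over such classes.

The odds of class $j$ against 1g+1g are

$$
\mathcal O=\frac{\int d\mu\,Z_j\int d\mu'\,\rho FT_j}{\int d\mu\,\rho Z_1},\qquad
Z_1(\mu)=\mathbb E\bar L(\mu,r), \tag{11}
$$

where Eq. (5) gives

$$
\bar L(\mu,r)=\frac1{2r}\int_{-r}^rL(\mu,x)\,dx,\qquad \bar L(\mu,0)=L(\mu,0).
$$

We also define

$$
\Lambda(\mu)=\frac{1}{\rho(\mu)}\int d\mu'\,\rho(\mu')T_j(\mu|\mu').
$$

This is the odds that the masses alone would give if there were no recoil. When the masses are known and $F$ is common to the parents, $\mathcal O=\Lambda FZ_j/Z_1$.

**Result 4 (ceiling).** *Let the natal spin magnitudes have any joint distribution that is independent of the masses. Suppose that the contributing parents have $q\ge q_0$ and that no escape speed exceeds $V$. With $c$ evaluated at $q_0$, set*

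$$
y=\frac{cV(1+q_0)^5}{Kq_0^3},\qquad
\ell(\mu)=\inf_{0\le r\le w_1y}\bar L(\mu,r).
$$

*Then*

$$
\mathcal O\le\frac{\int d\mu\,\rho\Lambda Z_j}{\int d\mu\,\rho\,\ell}. \tag{12}
$$

*At given $Z_j$, the bound is attained by nonspinning natal BHs and equal-mass parents whenever $\ell=L(\mu,0)$.*

*Proof.* Define $Q=\Pr(|z_1+z_2|\le y)$. This number is positive and does not depend on the masses.

For a parent, apply Eq. (7) and then use the lemma to lower $w_1$ to $w_2$:

$$
F\le\Pr\big(|w_1z_1+w_2z_2|\le cV/k\big)\le\Pr\left(|z_1+z_2|\le\frac{cV}{kw_2}\right)\le Q .
$$

The last step holds because $\eta^2w_2=q^3/(1+q)^5$ increases on $(0,1]$, while $c$ does not increase with $q$.

At the masses of the event, put $u=w_1y$. Raising $w_2$ to $w_1$ in the lemma gives $\Pr(|\chi_{\rm eff}|\le u)\ge Q$. For $r\le u$ we have $\bar L(r)\ge\ell$. For $r>u$, positivity of $L$ gives $\bar L(r)\ge(u/r)\bar L(u)\ge(u/r)\ell$. Hence

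$$
Z_1\ge\ell\,\mathbb E\min(1,u/r)=\ell\,\Pr(|\chi_{\rm eff}|\le u)\ge\ell Q .
$$

The unknown $Q$ cancels in Eq. (11), which proves Eq. (12). Nonspinning equal-mass parents have $F=1$, and nonspinning 1g+1g binaries have $Z_1=L(\mu,0)$. This proves attainment. ∎

The cancellation has a simple interpretation. A natal population that supplies many retained remnants must also supply many 1g+1g mergers with $\chi_{\rm eff}\simeq0$, and these compete to explain the event.

**Result 5 (floor).** *Let the natal spins have any distribution, possibly mass dependent, with $\mathbb E\chi_{\rm eff}^2\le\sigma^2(\mu)$ for 1g+1g mergers. For Rayleigh escape speeds, define*

$$
F_-=e^{-v_m^2/2V_0^2}\left\langle\exp\left[-\frac{3\sigma^2}{2V_0^2}\big(h^2t^2+k^2\beta_+^2(t)\cos^2\Theta\big)\right]\right\rangle, \tag{13}
$$

*with $\beta_+=\sqrt{1-t^2}$ for the linear law. Also define*

$$
D(\mu)=\sup_{0<r\le1}\frac{\max\{0,\ \bar L(\mu,r)-L(\mu,0)\}}{r^2}.
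$$

*Then*

$$
\mathcal O\ge\mathcal O_-=\frac{\int d\mu\,Z_j\int d\mu'\,\rho F_-T_j}{\int d\mu\,\rho\,[L(\mu,0)+3\sigma^2D]},\qquad
P_{\rm 1g+1g}\le\frac1{1+\mathcal O_-}. \tag{14}
$$

*Proof.* Equation (5) gives $\mathbb Er^2=3\,\mathbb E\chi_{\rm eff}^2\le3\sigma^2$. Averaging $\bar L(r)\le L(0)+Dr^2$ then bounds the denominator of Eq. (11).

For the numerator, Eq. (8) gives

$$
|\mathbf v|^2\le v_m^2+2v_mhrt\cos\zeta+r^2\big(h^2t^2+k^2\beta_+^2\cos^2\Theta\big).
$$

Insert this in $G$ and average over the sign of $t$. The cross term becomes a hyperbolic cosine, which is at least one. The remaining exponential is convex and decreasing in $r^2$, and $r$ is independent of $t$ and $\Theta$. Jensen's inequality gives $F\ge F_-$.

Finally, $P_j=\mathcal OP_{\rm 1g+1g}$ and $P_j+P_{\rm 1g+1g}\le1$ give the probability bound. ∎

At given $Z_j$, the floor is sharp for the linear law, equal-mass parents and known event masses. Parents with spins $2\sqrt3\,\sigma\le1$ and $0$ attain $F_-$. Suppose $D$ is attained at $r_*$, with $\sqrt3\sigma\le r_*\le w_1$. At the event masses, take $\chi_2=0$, and take $\chi_1=r_*/w_1$ with probability $3\sigma^2/r_*^2$ and zero otherwise. This population attains the denominator.

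Two consequences are convenient for hand calculation. For the linear law, the angular factor in Eq. (13) involves $h^2n_z^2+k^2n_x^2$. Applying Jensen's inequality with $\mathbb E(n_z^2|n_x)\le1/2$ gives

$$
F_-\ge\sqrt{\frac\pi6}\,\frac{V_0}{k\sigma}\,
{\rm erf}\left(\sqrt{\frac32}\frac{k\sigma}{V_0}\right)
\exp\left[-\frac{2v_m^2+3h^2\sigma^2}{4V_0^2}\right]. \tag{15}
$$

Next, Eq. (5) bounds the 1g+1g density by $p(x)\le3\sigma^2/(2|x|^3)$. At known masses and $\chi_{\rm eff}=x\ne0$, the floor becomes

$$
\mathcal O\ge\Lambda F_-\,p_j(x)\,\frac{2|x|^3}{3\sigma^2}, \tag{16}
$$

where $F_-$ is minimized over the contributing parents.

## IV. Application to GW data

The numbers below are hand evaluations of the formulas for stated inputs. They are worked examples, not reanalyses of posterior samples.

### A. GW190412 and GW241011

Both events have a well-measured, nonzero effective spin [23, 24]. We evaluate Eq. (16) at the published medians, using the linear law, $a=0.69$ and $\sigma\le0.1$. The companion spin may take any value in $[0,1]$.

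We count only parents with $q\ge0.8$, for which $v_m\le63$ km/s. The average in Eq. (13) is smallest for the equal-mass values of $h$ and $k$. Equation (15) then gives $F\ge0.025$ for $V_0=50$ km/s and $F\ge0.14$ for $V_0=100$ km/s.

| Event | $q$ | $\chi_{\rm eff}$ | $p_j\ge$ | $p\le$ | $\mathcal O/\Lambda\ge$ ($V_0=50$ km/s) | $\mathcal O/\Lambda\ge$ ($V_0=100$ km/s) |
|---|---|---|---|---|---|---|
| GW190412 | 0.28 | 0.25 | 0.92 | 0.96 | 0.024 | 0.13 |
| GW241011 | 0.30 | 0.50 | 0.53 | 0.12 | 0.11 | 0.62 |

These floors hold for every natal spin distribution obeying the variance bound, including distributions with extremal spins.

To turn them into probabilities we need $\Lambda$. As an example, take a 1g+1g mass-ratio density $7.5\,q^{6.5}$, using the median slope of Ref. [6]. Suppose also that the recoil-free 1g+2g rate per unit $m_1$ and $q$ is at least the 1g+1g rate per unit $m_1$. Then $\Lambda\ge520$ for GW190412 and $\Lambda\ge330$ for GW241011.

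For $V_0=50$ km/s, these inputs give $P_{\rm 1g+1g}\le8\%$ and $P_{\rm 1g+1g}\le3\%$, respectively. The values depend on the assumed pairing and ignore measurement errors. They also discard the separate measurement of the primary spin, which for GW190412 favors a value below $0.69$.

### B. GW190521, GW191109 and GW200225

The effective spins of these events are poorly measured and compatible with zero at 90% credibility [25]. To see what such a measurement can contribute, fix the masses and take $L=\exp[-(x-\hat x)^2/2\tau^2]$.

Symmetrizing in $x$ gives $L(0)e^{-x^2/2\tau^2}\cosh(x\hat x/\tau^2)$, which is at least $L(0)(1-x^2/2\tau^2)$. Hence $\ell\ge L(0)(1-u^2/6\tau^2)$, with $u=w_1y$. Since $Z_j\le1$, Result 4 gives

$$
\mathcal O\le\Lambda\,\frac{e^{\hat x^2/2\tau^2}}{1-u^2/6\tau^2}\qquad(u^2<6\tau^2). \tag{17}
$$

Take $V=50$ km/s, $c=2.1$, and mass ratios of at least $1/2$ for the event and its parents. Then $u\le0.073$. If $\tau\ge0.15$ and $|\hat x|\le2\tau$, the odds are at most $7.7\Lambda$. Under the full law, this holds for every mass-independent natal distribution with spins up to $0.2$. Using $c=8.53$ removes the cap on the spins and gives $21\Lambda$.

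A Gaussian population gives a tighter statement. With $\sigma=0.1$, the same likelihoods have

$$
Z_1=\sqrt\kappa\,e^{-\kappa\hat x^2/2\tau^2}\ge e^{-2},\qquad \kappa=\frac{\tau^2}{\tau^2+\sigma^2}\in[1/2,1].
$$

For equal-mass parents and $V_0=50$ km/s, Eq. (6) then gives $\mathcal O\le0.76\Lambda$. Excluding 1g+1g at 97%, the level reported for GW191109 in Ref. [2], would require $\Lambda>42$ for these classes. Such a conclusion must rest on the masses or on spin information beyond $\chi_{\rm eff}$.

### C. Host environments

Li et al. [10] compare the rate of high-spin primaries between $40$ and $80\,M_\odot$ with the rate of remnants from low-spin mergers. They find a ratio $f_s=0.32^{+0.25}_{-0.16}$ at 90% credibility.

Suppose these primaries are cluster remnants of low-spin parents with $q\ge1/2$. Let $\epsilon$ bound the integral of $T_j$ over masses, summed over classes. In a steady state $\epsilon\le1$, while time delays can make it larger.

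Since $k\ge2905$ km/s, Eq. (7) requires a fraction of at least $f_s/\epsilon$ of the low-spin mergers that produce such masses to satisfy

$$
|\chi_{\rm eff}|\le\frac{cV}{2905\ {\rm km/s}}. \tag{18}
$$

This remains true if the low-spin population includes field binaries, because they add mergers without supplying cluster remnants.

For a Gaussian $\chi_{\rm eff}$ distribution of any mean, the probability of an interval of half-length $u$ is at most $\sqrt{2/\pi}\,u/\sigma$. Therefore

$$
V\ge\frac{116\ {\rm km/s}}{c\,\epsilon}\left(\frac{f_s}{0.32}\right)\left(\frac{\sigma}{0.1}\right). \tag{19}
$$

For the linear law and a steady state, hosts with $V\le50$ km/s thus make a testable prediction. Even at the lower limit on $f_s$, at least 16% of these parents must have $|\chi_{\rm eff}|<0.018$.

## V. Conclusions

The combination of spins that drives the recoil has the same distribution as the combination that GW detectors measure best. Under assumptions (i)–(iv), this has the following consequences:

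- The $\chi_{\rm eff}$ distribution determines the retention probability exactly for the linear law, and brackets it for the full law.
- Class probabilities for all generations follow from the merger population and the dynamical inputs, without training over natal spins.
- The hierarchical odds of an event have a ceiling common to all mass-independent natal spin distributions. When it is attained, the extremal model has zero natal spin.
- The variance of $\chi_{\rm eff}$ gives a floor on the odds, even for mass-dependent natal spins.

The results still require host escape speeds and a pairing kernel. The nonlinear brackets become wide at large spins, and newer recoil models differ from Eq. (1) [26]. Primordial binaries in clusters can also violate isotropy [27]. Finally, Results 4 and 5 use no spin information beyond $\chi_{\rm eff}$. Evaluating Eqs. (9), (12) and (14) with the public event likelihoods is the next step toward catalog-wide classifications.
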